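\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[A direct proof of the Tea Theorem]{Laplace Equations and Hyperplane
Restrictions:\\ a Direct Proof of the Tea Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Mezzetti, Mir\'o-Roig and Ottaviani
that links the Weak Lefschetz Property to Laplace equations. Once
dehomogenized, the forms of degree $d$ in an ideal are the differential
equations of order at most $d$ that its inverse system satisfies at a point.
The part of order $d$ of such an equation is the restriction of the form to a
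hyperplane, so the order drops exactly when that restriction vanishes. The
proof uses no dual map, syzygy bundle, Veronese variety or Euler formula.
\end{abstract}

\thanks{{\it 2020 Mathematics Subject Classification.} 13E10, 14N05, 53A20.}

\maketitle

\tableofcontents

\section{Introduction}

This note simplifies the proof of the Tea Theorem of Mezzetti, Mir\'o-Roig and
Ottaviani \cite[Theorem 3.2]{MMO}. Take an artinian ideal
$I\subset R=k[x_0,\ldots,x_n]$ with $r\le\binom{n+d-1}{n-1}$ independent
generators of degree $d$, and let $X$ be the variety parametrized by the forms
of degree $d$ apolar to $I$. According to the theorem, three things happen
together: multiplication by a general linear form $L$ has a kernel on
$(R/I)_{d-1}$, the generators acquire a linear relation on a general
hyperplane, and the osculating spaces of order $d-1$ of $X$ are too small. The
model case is the ideal $(x^3,y^3,z^3,xyz)$ of Brenner and Kaid
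\cite[Example 3.1]{BK}, for which $X$ is Togliatti's surface \cite{T}.

We know of three earlier ways of passing from the algebra to the geometry. The
original proof treats the hyperplane by an exact sequence and a count of
dimensions. It then dualizes multiplication by $L$, and states without
computation that the rank of the dual map measures the osculating space.
Almeida, Andrade and Gondim \cite[Section 3]{AAG} carry out such a computation
in all degrees, leaving the hyperplane condition aside. They choose dual bases
and use the differential Euler formula $L^e\cdot g=e!\,g(L)$, for $g$ of degree
$e$, to compare a multiplication matrix with a higher Jacobian matrix.

The third way is to regard $X$ as a projection of the Veronese variety of
$d$-th powers, whose osculating space of order $d-1$ at $L^d$ is $LR_{d-1}$.
This picture appears in \cite[Section 4.1]{MMO}. Di Gennaro, Ilardi and
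Vall\`es \cite[Theorems 4.1 and 5.1]{DIV} combine it with the cohomology of the
syzygy bundle to extend the theorem to powers of $L$. Its shortest form known
to us is that of Ilardi, Nasrollah Nejad and Tafazolian
\cite[Proposition 2.7]{INT}. For ideals of powers in three variables, they
start from the map $L\mapsto L^d \bmod I_d$, complete $L$ to a basis $L,u,v$,
and differentiate $(L+su+tv)^d$. That calculation works in general, but to
obtain the Tea Theorem from it one must also identify this map with the one
given by the inverse system, which is again the differential Euler formula.

Our proof needs neither a second model of $X$ nor a comparison of matrices. By
definition, the elements of $I_d$ already are differential equations for the
inverse system. We write them in the affine chart centred at the point $L$, and
see that those of order less than $d$ are the ones divisible by $L$. The only
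computation is the derivative of a monomial.

The closest earlier arguments are those of \cite{DIV} and \cite{INT}. Both use
the space $I_d\cap LR_{d-1}$, and the second uses a basis beginning with $L$,
as we do. The monomial computation is classical in apolarity: it also underlies
the description of the inverse system of a fat point by Emsalem and Iarrobino
\cite{EI}, which is dual to that of the osculating spaces of the Veronese
variety. What we offer is therefore a shorter route through known elementary
facts, to a theorem whose proofs were not long to begin with.

\medskip
{\bf Notation.} The field $k$ is algebraically closed of characteristic zero,
and $R=k[x_0,\ldots,x_n]$. For $\alpha=(\alpha_1,\ldots,\alpha_n)$ we put
$|\alpha|=\sum\alpha_i$, $\alpha!=\prod\alpha_i!$,
$x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ and
$\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}$, where
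$\partial_i=\partial/\partial t_i$. The index $0$ is never part of a
multi-index.

\medskip
Section~\ref{prelim} contains the definitions. The theorem is stated and proved
in Section~\ref{main}, where we also work out Togliatti's example.
Section~\ref{final} records what else the proof gives.

\section{Definitions and preliminary results}\label{prelim}

We follow the terminology of \cite{MMO}.

\medskip
\noindent{\bf A. The Weak Lefschetz Property}

\begin{defn}
A homogeneous artinian ideal $I\subset R$ \emph{fails the Weak Lefschetz
Property (WLP) in degree $j$} when, for general $L\in R_1$, the map
$\times L\colon (R/I)_j\to(R/I)_{j+1}$ is neither injective nor surjective.
\end{defn}

\medskip
\noindent{\bf B. Laplace Equations}

\medskip
Let $q$ be a smooth point of a variety $X\subset\PP^N$, and let $\psi$ be a
formal local parametrization of $X$ in an affine chart, with $\psi(0)=q$. The
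partial derivatives of $\psi$ at $0$ of orders $1,\ldots,s$ span the
\emph{osculating space} $T^{(s)}_qX$.

From now on $X$ is the closure of the image of a rational map
$\PP^n\dashrightarrow\PP^N$, given by a vector $f=(f_0,\ldots,f_N)$ of forms of
equal degree in $y_0,\ldots,y_n$.

\begin{defn}\label{laplace}
The \emph{number of Laplace equations of order $s$} satisfied by $X$ is
$\binom{n+s}{s}-1-\dim T^{(s)}_qX$, where $q\in X$ is general.
\end{defn}

It is customary to compute osculating spaces from $f$ itself, even when the
map is not birational. All the proofs discussed above do so. We include the
standard justification for completeness.

\begin{lem}\label{param}
Let $p\in\PP^n$ be general. Choose any linear coordinates in which
$p=(1:0:\cdots:0)$, and put $\phi(t)=f(1,t_1,\ldots,t_n)$. Then the number of
Laplace equations of order $s$ of $X$ is the dimension of the space of linear
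relations among the vectors $\partial^\alpha\phi(0)\in k^{N+1}$,
$0\le|\alpha|\le s$.
\end{lem}

\begin{proof}
By the Leibniz rule and the chain rule, the span of these $\binom{n+s}{s}$
vectors is unchanged if we multiply $\phi$ by an invertible power series or
change formal parameters at $0$. In characteristic zero a dominant morphism of
varieties is smooth on a dense open subset of its source
\cite[Lemma III.10.5]{H}. So $f$ is a submersion onto $X$ at $p$, and $q=f(p)$
is a general, smooth point of $X$. The two operations therefore bring $\phi$,
up to the order of its components, to the form $(1,\psi(t_1,\ldots,t_m))$,
where $m=\dim X$ and $\psi$ is a local parametrization at $q$. Hence the span
has dimension $1+\dim T^{(s)}_qX$.
\end{proof}

\section{The Main Theorem}\label{main}

We first recall how $X$ is attached to $I$. Let $\cR=k[y_0,\ldots,y_n]$ be the
ring of polynomial functions on the vector space $R_1$, where $y_0,\ldots,y_n$
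are the coordinates in the basis $x_0,\ldots,x_n$. Each vector of $R_1$ acts on
$\cR$ as a directional derivative. This extends to an action
$(F,g)\mapsto F\cdot g$ of $R$ on $\cR$, which does not depend on the basis and
in which $x_i$ acts as $\partial/\partial y_i$. The pairing
$R_d\times\cR_d\to k$ is perfect, since its matrix in the monomial bases is
diagonal with nonzero diagonal entries.

Let $I$ be generated in degree $d$, with $I_d\ne R_d$. The part of degree $d$
of its \emph{inverse system} is the orthogonal space
$(I^{-1})_d=I_d^\perp\subset\cR_d$. Choose a basis $f=(f_0,\ldots,f_N)$ of this
space and let $R$ act on $f$ componentwise. As $I_d^{\perp\perp}=I_d$, we have
\begin{equation}\label{apolar}
I_d=\{F\in R_d : F\cdot f=0\}.
\end{equation}
The vector $f$ defines a rational map to $\PP^N$ from the $n$-dimensional
projective space of linear forms $[L]$. The closure of its image is the variety
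$X$, written $X_{n,(I^{-1})_d}$ in \cite{MMO}.

\begin{thm}[Mezzetti, Mir\'o-Roig, Ottaviani]\label{tea}
Let $F_1,\ldots,F_r\in R_d$ be linearly independent forms generating an
artinian ideal $I$, with $r\le\binom{n+d-1}{n-1}$. Each of the following
statements implies the other two.
\begin{itemize}
\item[(1)] $I$ fails the WLP in degree $d-1$.
\item[(2)] The restrictions of $F_1,\ldots,F_r$ to a general hyperplane
$H\subset\PP^n$ are linearly dependent over $k$.
\item[(3)] $X$ satisfies one or more Laplace equations of order $d-1$.
\end{itemize}
\end{thm}

\begin{rem}
The independence of the $F_i$ is stated in the abstract of \cite{MMO} and is
understood in the theorem there; without it (2) would hold trivially. That
theorem also calls $X$ an $n$-dimensional variety, and in this case
Definition~\ref{laplace} is the definition of \cite{MMO}. We do not need to
assume $\dim X=n$: if the dimension is smaller, the equations are still counted
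in $n$ parameters.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{tea}]
Let $L$ be a general linear form, let $H=\{L=0\}$, and put
\[
K=\{F\in I_d : L \text{ divides } F\}.
\]
We show that each of the three statements means $K\ne0$.

\smallskip
(1) Since $(R/I)_{d-1}=R_{d-1}$, the map $G\mapsto LG$ identifies the kernel of
$\times L\colon(R/I)_{d-1}\to(R/I)_d$ with $K$. Maximal rank means injectivity
here, because $\dim(R/I)_d-\dim R_{d-1}=\binom{n+d-1}{n-1}-r\ge0$.

\smallskip
(2) The $F_i$ are a basis of $I_d$, and $K$ is the kernel of the restriction of
$I_d$ to $H$.

\smallskip
(3) Choose the basis of $R_1$ so that $L=x_0$. Then $[L]=(1:0:\cdots:0)$, and
we put $\phi(t)=f(1,t_1,\ldots,t_n)$. The rule
\[
x_0^{\,j}x^\alpha\longmapsto j!\,\partial^\alpha\qquad(j+|\alpha|=d)
\]
defines a linear bijection $F\mapsto D_F$ from $R_d$ onto the space of
differential operators of order at most $d$ with constant coefficients. It
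satisfies
\begin{equation}\label{key}
F\cdot f=(D_F\phi)(0),
\end{equation}
because for $F=x_0^{\,j}x^\alpha$ both sides are $j!\,\alpha!$ times the
coefficient of $y_0^{\,j}y^\alpha$ in $f$. By \eqref{apolar} and \eqref{key},
$(D_F\phi)(0)=0$ exactly when $F\in I_d$. By construction, $D_F$ has order at
most $d-1$ exactly when $x_0$ divides $F$. So $F\mapsto D_F$ identifies $K$
with the space of linear relations among the $\partial^\alpha\phi(0)$,
$|\alpha|\le d-1$. By Lemma~\ref{param}, $X$ satisfies exactly $\dim K$ Laplace
equations of order $d-1$.
\end{proof}

\begin{rem}
The part of order $d$ of $D_F$ is $F(0,\partial_1,\ldots,\partial_n)$. Thus the
generators $F_i$ are differential equations for $\phi$ at $0$, and their
restrictions to $H$ are the symbols of order $d$. A linear relation among the
symbols produces an equation of lower order, and this is all that the
equivalence of (2) and (3) says.
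\end{rem}

\begin{ex}
Let $I=(x^3,y^3,z^3,xyz)$. For $L=ax+by+cz$, the cubic
\[
F=(ax)^3+(by)^3+(cz)^3-3(ax)(by)(cz)
\]
belongs to $I$ and is divisible by $L$, so all three statements hold. The proof
also writes down the Laplace equation. For $a=b=c=1$, in the basis $x_0=L$,
$x_1=y$, $x_2=z$, we find
\begin{align*}
F&=x_0^3-3x_0^2(x_1+x_2)+3x_0(x_1^2+x_1x_2+x_2^2),\\
D_F&=6-6(\partial_1+\partial_2)
     +3(\partial_1^2+\partial_1\partial_2+\partial_2^2).
\end{align*}
In this chart Togliatti's surface is parametrized by the six functions
$(1+t_1)^i(1+t_2)^j$, where $i,j\in\{0,1,2\}$ and $i\ne j$. Applying $D_F$ and
setting $t=0$ gives $3(i^2+ij+j^2-3i-3j+2)$, which is indeed zero for these six
pairs.
\end{ex}

\section{Final Comments}\label{final}

The proof never uses that $I$ is artinian, and the bound on $r$ serves only to
turn maximal rank into injectivity. Hence, for any ideal generated by a proper
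subspace of $R_d$ with basis $F_1,\ldots,F_r$, and for general $L$, three
numbers agree: the dimension of the kernel of $\times L$ on $(R/I)_{d-1}$, the
number of independent relations among the $F_i|_H$, and the number of Laplace
equations of order $d-1$ of $X$.

Lower orders need no further computation. For $s<d$, the operator $D_F$ has
order at most $s$ exactly when $x_0^{d-s}$ divides $F$. So the number of
Laplace equations of order $s$ of $X$ is
\[
\dim\bigl(I_d\cap L^{d-s}R_s\bigr)
=\dim\ker\bigl(\times L^{d-s}\colon (R/I)_s\to(R/I)_d\bigr)
\]
for general $L$. This is the count behind the extensions of the theorem to the
Strong Lefschetz Property in \cite{DIV} and \cite{AAG}.

\end{document}
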